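\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\letters}{alph}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\step}[1]{\emph{\S\ #1.}}

\title{A Short Proof for the Edit Distance to $k$-Subsequence Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word over $\Sigma$ is $k$-subsequence universal if every word of $\Sigma^k$ arises from it by erasing letters, and the largest such $k$ is its universality index. Fleischmann, Kosche, Ko\ss, Manea, and Siemer showed that the least number of insertions, of deletions, or of substitutions which give a word of length $n$ the universality index $k$ can be found in $O(nk)$ time. We give a short, self-contained proof of all three bounds. To raise the index, we count the jobs rejected by the textbook greedy scheduler for unit jobs with deadlines. To lower it, we keep one counter per letter.
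\end{abstract}

\section{Introduction}

The subsequences of a word are the words that remain when some of its letters are erased. Comparing words by their subsequences of bounded length goes back to Simon's work on piecewise testable languages~\cite{Simon}. At one extreme of this comparison are the \emph{$k$-subsequence universal} words ($k$-universal, for short), which contain every word of length $k$ over the alphabet as a subsequence. They are described by H\'ebrard's arch factorisation~\cite{Hebrard}, appear as $k$-rich words in~\cite{KS}, and are studied in their own right in~\cite{Barker}; see~\cite{survey} for a survey. The largest $k$ such that $w$ is $k$-universal is the \emph{universality index} $\iota(w)$.

Fleischmann, Kosche, Ko\ss, Manea, and Siemer~\cite{source} (see also the conference version with Day~\cite{stacs}) asked how many edit operations it takes to move the index of a word of length $n$ to a given value $k$. Their main result is that this number can be computed in $O(nk)$ time, whatever the size $\sigma$ of the alphabet, for insertions, for deletions, and for substitutions.

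The difficulty is to evaluate a column of a dynamic programming table in $O(n)$ rather than $O(n\sigma)$ time. For insertions, the proof in~\cite{source} divides a column into phases of length $\sigma$. Each phase builds a list of candidates from sampled tables of last occurrences, and maintains it under appends, suffix decrements, and minimum queries, by means of a structure built on interval union-find. For substitutions, this construction is repeated with other candidates and a sliding window. For deletions, it uses a different table, together with shortest universal factors, several auxiliary arrays, and constant-time range minimum queries. We know of no other proof covering the three operations.

{\bf Our results.} We prove the three bounds of~\cite{source}, in the same model of computation and for the same values of $k$ (Theorems~\ref{ins}, \ref{del}, and~\ref{sub}). The algorithms are deterministic and use linear space. The proof rests on two observations.

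Firstly, every entry of the table for insertions is \emph{equal} to the number of jobs rejected so far by the greedy scheduler for unit jobs with deadlines (Lemma~\ref{column}). The at most $2n$ jobs for a column are read off from the word and the preceding column. No candidates are stored or compared, and there are no phases. Substitutions are covered by the same lemma: we merely hold each job back until $\sigma$ rounds after its deadline.

Secondly, for deletions we use a table whose columns are non-decreasing. Because of this, a column is the running value of the minimum of $\sigma$ counters, and each letter of the input increments at most one of them (Lemma~\ref{counters}). This needs only plain arrays.

No outside result is used as a black box. Union-find survives only in the linear-time implementation of the scheduler, which we prove in one paragraph.

Several ingredients are known. From~\cite{source} we take the recurrence~\eqref{recM}, the reduction of the edit distance to a single kind of operation, and the fact that deletions and substitutions lower the index at equal cost. The formula $k\sigma-n$ for $k>n$ is recorded in~\cite{survey}. The scheduler and its analysis are classical \cite[Section~16.5 and Problem~16-4]{CLRS}, and its implementation follows the idea of Gabow and Tarjan~\cite{GT} (see also~\cite{Itai}). Counting distinct letters through previous occurrences is standard in coloured range searching~\cite{GJS}. The optimisation problem behind insertions also appears in programming contests~\cite{bakery}, where maintaining differences of candidates by union-find is folklore. A related method multiplies an implicit unit-Monge matrix by a vector in linear time; see~\cite{Gaw} and \cite[Section~3.3]{Tiskin}. Finally, for the distance to avoiding one fixed subsequence, characterised by Ron and Rosin~\cite{RR}, a recurrence analogous to~\eqref{recC} is given by Cohen Sidon and Ron~\cite{CSR}. Our contribution is the reduction to scheduling, the counter rule which handles all missing subsequences at once, and the short proof that results.

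\section{Preliminaries}

We write $[i:j]$ for the set of integers from $i$ to $j$. For a word $v$, we denote by $|v|$ its length, by $v[i]$ its $i$-th letter, by $|v|_a$ the number of occurrences of the letter $a$, and by $\letters(v)$ the set of its letters. The factor $v[i]\cdots v[j]$ is written $v[i:j]$ and is empty if $i>j$. Factorisations may contain empty factors.

Throughout, $w$ is the input word, $n=|w|$, and $\Sigma=\letters(w)=[1:\sigma]$. As in~\cite{source}, we assume $\sigma\geq 2$, and universality always refers to this alphabet $\Sigma$. A word $v$ is \emph{universal} if $\letters(v)=\Sigma$. In particular, $\iota(w)\geq 1$. We need the following standard consequences of the arch factorisation~\cite{Hebrard}.

\begin{lemma}\label{arch}
Let $v\in\Sigma^*$.
\begin{enumerate}
\item[(a)] For $k\geq 1$, we have $\iota(v)\geq k$ if and only if $v$ is a concatenation of $k$ universal words.
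\item[(b)] For $k\geq 0$, we have $\iota(v)\leq k$ if and only if $v=y_0c_1y_1\cdots c_ry_r$ for some $r\leq k$, letters $c_h$, and non-universal words $y_h$.
\item[(c)] One insertion, deletion, or substitution changes $\iota(v)$ by at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition in (a) is sufficient, since we can pick any letter from each factor. For sufficiency in (b), let $a_h$ be a letter missing from $y_h$. By induction on $h$, the word $a_0\cdots a_h$ is not a subsequence of $y_0c_1\cdots c_hy_h$, because $a_h$ would have to be matched at or before $c_h$. Hence $\iota(v)\leq r$.

For necessity, cut off the shortest universal prefix of $v$ as often as possible. This gives $v=(y_0c_1)\cdots(y_{r-1}c_r)y_r$, where the bracketed factors are universal and no $y_h$ is. By the above, $r=\iota(v)$. This is a factorisation as in (b), and merging factors gives one as in (a).

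Finally, an edit operation damages at most one bracketed factor, so it lowers the index by at most $1$. Its inverse is also an edit operation, and (c) follows.
\end{proof}

{\bf General algorithmic framework:} We work on a word RAM whose words have $\Theta(\log n)$ bits, with arithmetic and bitwise operations at unit cost. For $k=0$, the bound $O(nk)$ is read as $O(n)$.

\section{Toolbox}

Parts (a) and (b) of Lemma~\ref{arch} each lead to an optimisation problem over factorisations of $w$. We solve these in Lemmas~\ref{maxfact} and~\ref{counters}, and then illustrate both solutions.

\subsection{The Tools}

The \emph{greedy scheduler} has slots $1,2,\ldots$, all free at first. Jobs are submitted one at a time, each with an integer \emph{deadline} $d\geq 0$. The job permanently takes the largest free slot in $[1:d]$. If there is none, the job is \emph{rejected}.

\begin{lemma}\label{hall}
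Let $e\geq 0$. Suppose that jobs with deadlines in $[0:e]$ have been submitted, in any order, and that $N(i)$ of them have a deadline of at most $i$. Then the number of rejected jobs is $\max\{N(i)-i\mid i\in[0:e]\}$.
\end{lemma}
\begin{proof}
For each $i$, at most $i$ of the $N(i)$ jobs get a slot, so at least $N(i)-i$ are rejected. Now let $i+1$ be the smallest slot which is still free; then $i\leq e$. Every job with a deadline greater than $i$ could have taken this slot, so it was accepted and took a larger one. Hence the other $N(i)$ jobs are exactly the rejected jobs and the $i$ jobs in the slots $[1:i]$.
\end{proof}

\begin{lemma}\label{linear}
The greedy scheduler can process $O(n)$ jobs with deadlines in $[0:n]$ in $O(n)$ total time and space.
\end{lemma}
\begin{proof}
Add a slot $0$, which always stays free and stands for rejection. Split $[0:n]$ into $q=O(n/\log n)$ blocks of at most $b=\lfloor\log_2 n\rfloor$ consecutive slots, and store the free slots of each block as a bit mask. Tabulate the highest set bit of all positive numbers below $2^b$, in $O(n)$ time. We can then find the largest free slot $\leq d$ of any given block in constant time. If the block of $d$ has no such slot, we need the nearest non-full block to its left. For this, group each non-full block with the run of full blocks following it. A block stores the name of its group, and a group stores its first and last block. The block we need is the first one in the group of the block preceding that of $d$. When a block becomes full, merge its group with the preceding group, renaming the blocks of the smaller of the two. A renamed block at least doubles the size of its group, so all merges take $O(q\log q)=O(n)$ time.
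\end{proof}

The next lemma is the central step. It will be used with $s=0$ for insertions and with $s=\sigma$ for substitutions.

\begin{lemma}\label{column}
Let $u\in\Sigma^*$ have length $m\leq n$, let $s\in[0:m]$, and let $f\colon[0:m]\to[0:n]$ be non-decreasing. In $O(n)$ time we can compute all values
\[
g(\ell)=\max\bigl\{f(i)+|\letters(u[i+1:\ell])| \bigm| i\in[0:\ell-s]\bigr\},\qquad \ell\in[s:m].
\]
\end{lemma}
\begin{proof}
Let $p_j$ be the last position before $j$ which carries the letter $u[j]$, or $0$ if there is none. One scan of $u$, remembering the last occurrence of each letter, finds all $p_j$. For $0\leq i\leq\ell\leq m$ we have
\begin{equation}\label{count}
|\{j\in[1:\ell]\mid p_j\leq i\}|=i+|\letters(u[i+1:\ell])|,
\end{equation}
since the set consists of $[1:i]$ and the positions at which a letter first occurs within $u[i+1:\ell]$.

\step{Algorithm} Put $f(-1)=0$. We run the greedy scheduler in rounds $s,\ldots,m$, and submit
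\begin{itemize}
\item for each $j\in[1:m]$, one \emph{letter job} with deadline $p_j$, in round $\max\{j,\,p_j+s\}$;
\item for each $i\in[0:m]$, exactly $f(i)-f(i-1)$ \emph{step jobs} with deadline $i$, in round $i+s$.
\end{itemize}
Jobs whose round exceeds $m$ are never submitted. We output, as $g(\ell)$, the total number of jobs rejected by the end of round $\ell$.

\step{Correctness} At the end of round $\ell$, all submitted jobs have deadlines in $[0:\ell-s]$. Fix $i\leq\ell-s$. All $f(i)$ step jobs with deadline at most $i$ have been submitted. A letter job with $p_j\leq i$ satisfies $p_j+s\leq\ell$, so it has been submitted if and only if $j\leq\ell$. By~\eqref{count},
\[
N(i)-i=f(i)+|\letters(u[i+1:\ell])|,
\]
and Lemma~\ref{hall} shows that exactly $g(\ell)$ jobs have been rejected.

\step{Complexity} There are at most $m+f(m)\leq 2n$ jobs. We put them into buckets by round and apply Lemma~\ref{linear}.
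\end{proof}

For $s\geq 0$, $t\geq 1$, and $\ell\in[ts:n]$, define
\[
M^s_t(\ell)=\max\Bigl\{\sum_{h=1}^t|\letters(v_h)| \Bigm| w[1:\ell]=v_1\cdots v_t,\ |v_h|\geq s\text{ for all }h\Bigr\}.
\]

\begin{lemma}\label{maxfact}
If $1\leq k\leq n$ and $ks\leq n$, then $M^s_k(n)$ can be computed in $O(nk)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
Choosing the last factor gives, for $t\geq 2$,
\begin{equation}\label{recM}
M^s_t(\ell)=\max\bigl\{M^s_{t-1}(i)+|\letters(w[i+1:\ell])| \bigm| i\in[(t-1)s:\ell-s]\bigr\}.
\end{equation}
With $M^s_0\equiv 0$, this also holds for $t=1$, where $i=0$ attains the maximum. Each $M^s_t$ takes values in $[0:n]$ and is non-decreasing, since a further letter can be added to the last factor. So Lemma~\ref{column}, with $u=w[(t-1)s+1:n]$ and $f(i)=M^s_{t-1}((t-1)s+i)$, computes $M^s_t$ from $M^s_{t-1}$ in $O(n)$ time. Only two columns are stored at a time.
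\end{proof}

We turn to the second problem. For a word $y$, let $\mu(y)=\min_{a\in\Sigma}|y|_a$. A letter of $\Sigma$ attaining this minimum (which may be $0$) is called \emph{rarest} for $y$. For $t\geq 0$ and $\ell\in[0:n]$, define
\[
D_t(\ell)=\min\Bigl\{\sum_{h=0}^r\mu(y_h) \Bigm| w[1:\ell]=y_0c_1y_1\cdots c_ry_r,\ r\leq t,\ c_h\in\Sigma,\ y_h\in\Sigma^*\Bigr\}.
\]

\begin{lemma}\label{counters}
If $0\leq k\leq n$, then $D_k(n)$ can be computed in $O(nk)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
Put $D_{-1}\equiv\infty$. Each $D_t$ is non-decreasing: removing the last letter from a factorisation either shortens $y_r$ or removes $c_r$, and neither increases the sum.

\step{The counters} Fix $t\geq 0$. For $a\in\Sigma$, define $C_a(\ell)$ like $D_t(\ell)$, but with the last summand $\mu(y_r)$ replaced by $|y_r|_a$. Then $D_t(\ell)=\min_{a}C_a(\ell)$ and $C_a(0)=0$. For $\ell\geq 1$, either $w[\ell]$ is the last letter of $y_r$, or it is $c_r$ and $y_r$ is empty. Therefore
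\begin{equation}\label{recC}
C_a(\ell)=\min\bigl\{C_a(\ell-1)+|w[\ell]|_a,\ D_{t-1}(\ell-1)\bigr\}.
\end{equation}
As $D_{t-1}$ is non-decreasing, \eqref{recC} implies $C_a(\ell)\leq D_{t-1}(\ell)$, and this holds for $\ell=0$ too. Using this inequality at $\ell-1$ turns~\eqref{recC} into the following rule:
\begin{quote}
On reading $w[\ell]$, increment the counter of this letter if it is less than $D_{t-1}(\ell-1)$. Change nothing else.
\end{quote}

\step{Complexity} Let $H[x]$ store the number of counters with value $x$. The minimum $d$ of the counters grows, by one, exactly when $H[d]$ becomes $0$. So each letter takes constant time, and $D_t$ is obtained from $D_{t-1}$ in $O(n)$ time; see Algorithm~\ref{algD}. Again, only two columns are stored.
\end{proof}

\begin{algorithm}[ht]
$D_{-1}(\ell)\gets\infty$ for all $\ell\in[0:n]$\;
\For{$t\gets 0$ \KwTo $k$}{
  $C[1:\sigma]\gets 0$;\ \ $H[0]\gets\sigma$;\ \ $H[1:n]\gets 0$;\ \ $d\gets 0$;\ \ $D_t(0)\gets 0$\;
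  \For{$\ell\gets 1$ \KwTo $n$}{
    $x\gets C[w[\ell]]$\;
    \lIf{$x<D_{t-1}(\ell-1)$}{increment $C[w[\ell]]$ and $H[x+1]$, decrement $H[x]$}
    \lIf{$H[d]=0$}{increment $d$}
    $D_t(\ell)\gets d$\;
  }
}
\Return $D_k(n)$\;
\caption{The complete algorithm for lowering the universality index.}\label{algD}
\end{algorithm}

\subsection{Examples}

Let $w=\ta\tb\ta\tb\tc\tc$ and $s=0$. The column $M^0_1$ increases at the positions $1$, $2$, and $5$, so these are the deadlines of the step jobs for $M^0_2$. Below, $d\to x$ means that a job with deadline $d$ takes slot $x$, and $d\to\times$ that it is rejected.
\begin{center}
\begin{tabular}{c|cccccc}
round $\ell$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
letter job & $0\to\times$ & $0\to\times$ & $1\to\times$ & $2\to\times$ & $0\to\times$ & $5\to 4$\\
step job & $1\to 1$ & $2\to 2$ & & & $5\to 5$ & \\ \hline
$M^0_2(\ell)$ & 1 & 2 & 3 & 4 & 5 & 5
\end{tabular}
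\end{center}
The value $5$ is attained by the factorisation $\ta\tb\cdot\ta\tb\tc\tc$.

For the counters, let $w=\ta\ta\tb\tb\ta\tb$ and $t=1$.
\begin{center}
\begin{tabular}{c|cccccc}
$w[\ell]$ & $\ta$ & $\ta$ & $\tb$ & $\tb$ & $\ta$ & $\tb$\\
$D_0(\ell-1)$ & 0 & 0 & 0 & 1 & 2 & 2\\ \hline
$C_{\ta}(\ell)$ & 0 & 0 & 0 & 0 & 1 & 1\\
$C_{\tb}(\ell)$ & 0 & 0 & 0 & 1 & 1 & 2\\ \hline
$D_1(\ell)$ & 0 & 0 & 0 & 0 & 1 & 1
\end{tabular}
\end{center}
The value $1$ is attained by $y_0=\ta\ta$, $c_1=\tb$, $y_1=\tb\ta\tb$.

\section{Edit Distance}

By Lemma~\ref{arch}(c), a sequence of edit operations cannot skip a value of the index. So, whichever operations are allowed, reaching index exactly $k$ costs the same as reaching index at least $k$ when $k\geq\iota(w)$, and the same as reaching index at most $k$ when $k\leq\iota(w)$. We use these one-sided targets in the proofs.

Mixing the three operations brings no gain. Indeed, let $d$ operations turn $w$ into $v$. The untouched letters form a subsequence of $v$ which arises from $w$ by at most $d$ deletions. Keeping all deleted and overwritten letters gives a supersequence of $v$ which arises from $w$ by at most $d$ insertions. The first word has index at most $\iota(v)$, and the second has index at least $\iota(v)$. Thus Theorems~\ref{ins} and~\ref{del} give the edit distance from $w$ to the words of index $k$, and Theorem~\ref{sub} gives the Hamming distance.

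\subsection{Insertions}

\begin{theorem}\label{ins}
Let $k\geq\iota(w)$. The least number of insertions which make $w$ $k$-universal is $k\sigma-M^0_k(n)$. For $k\leq n$ it can be computed in $O(nk)$ time, and for $k>n$ it equals $k\sigma-n$.
\end{theorem}
\begin{proof}
Given $w=v_1\cdots v_k$, insert into each $v_h$ its $\sigma-|\letters(v_h)|$ missing letters. By Lemma~\ref{arch}(a), the result is $k$-universal. Conversely, split a $k$-universal word obtained from $w$ by insertions into $k$ universal factors. Erasing the inserted letters leaves a factorisation $w=v_1\cdots v_k$, and at least $\sigma-|\letters(v_h)|$ letters are erased from the $h$-th factor. This proves the formula.

For $k\leq n$, apply Lemma~\ref{maxfact}. For $k>n$, factors of length at most $1$ attain the trivial upper bound $M^0_k(n)\leq n$.
\end{proof}

For $k>n$, the bound stated in~\cite{source} is $O(n^2)$ plus the time to compute $(k-n)\sigma$. It follows from $k\sigma-n=(k-n)\sigma+n(\sigma-1)$.

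\subsection{Deletions}

\begin{theorem}\label{del}
Let $0\leq k\leq\iota(w)$. The least number of deletions which turn $w$ into a word of universality index $k$ is $D_k(n)$. It can be computed in $O(nk)$ time.
\end{theorem}
\begin{proof}
Given $w=y_0c_1y_1\cdots c_ry_r$ with $r\leq k$, delete from each $y_h$ the $\mu(y_h)$ occurrences of a rarest letter. By Lemma~\ref{arch}(b), the result has index at most $k$. Conversely, let deletions produce a word of index at most $k$, and write it as $y'_0c_1y'_1\cdots c_ry'_r$ according to Lemma~\ref{arch}(b). The original positions of $c_1,\ldots,c_r$ give a factorisation $w=y_0c_1y_1\cdots c_ry_r$ in which $y'_h$ arises from $y_h$. Some letter is missing from $y'_h$, so at least $\mu(y_h)$ positions of $y_h$ were edited. Hence the optimum is $D_k(n)$, and Lemma~\ref{counters} computes it.
\end{proof}

\subsection{Substitutions}

\begin{theorem}\label{sub}
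Let $0\leq k\leq\lfloor n/\sigma\rfloor$. The least number of substitutions which turn $w$ into a word of universality index $k$ is $k\sigma-M^\sigma_k(n)$ if $k>\iota(w)$, and $D_k(n)$ otherwise. It can be computed in $O(nk)$ time.
\end{theorem}
\begin{proof}
{\bf Case 1.} Let $k>\iota(w)$. Take $w=v_1\cdots v_k$ with all $|v_h|\geq\sigma$. In $v_h$, there are $|v_h|-|\letters(v_h)|\geq\sigma-|\letters(v_h)|$ positions which repeat an earlier letter of $v_h$. Writing the missing letters on such positions makes $v_h$ universal with $\sigma-|\letters(v_h)|$ substitutions. Conversely, split a $k$-universal word obtained by substitutions into $k$ universal factors, and split $w=v_1\cdots v_k$ at the same positions. Then $|v_h|\geq\sigma$, and at least $\sigma-|\letters(v_h)|$ positions of $v_h$ were changed. So the optimum is $k\sigma-M^\sigma_k(n)$, and Lemma~\ref{maxfact} applies.

{\bf Case 2.} Let $k\leq\iota(w)$. The proof of Theorem~\ref{del} applies with one change: instead of deleting the occurrences of a rarest letter from $y_h$, we overwrite them by another letter, which exists because $\sigma\geq 2$. The argument for the lower bound is the same.
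\end{proof}

\section{Extensions, Conclusions and Future Work}

The three bounds of~\cite{source} thus come down to $k$ runs of the greedy scheduler, or to $k+1$ scans with one counter per letter.

The proofs of Theorems~\ref{ins}--\ref{sub} also turn an optimal factorisation into a closest word, in $O(n+k\sigma)$ time. For $k\leq n$, such a factorisation can be found in $O(nk)$ time and $O(n)$ space by Hirschberg's method~\cite{Hirschberg}, which is used for the same purpose in~\cite{source}. Both objectives are sums over factors and are invariant under reversal. So we can evaluate half of the budget $k$ on all prefixes and the other half on all suffixes, choose the best place to split, and recurse. For $D_k$, the split is at a letter $c_h$, which uses one unit of the budget, and we also compare with not splitting at all. A call with budget $t\geq 1$ on a factor of length $m$ costs $O((m+1)t)$ for $M$, where the values $p_j$ are inherited from $w$ and its reversal. It costs $O((m+\sigma)t)$ for $D$, where $k\sigma\leq n$. At depth $d$ there are at most $k$ such calls, on disjoint factors and with $t\leq\lceil k/2^d\rceil$, so the costs add up to $O(nk)$.

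We have not tried to improve the dependence on $k$. For insertions, $M^0_k(n)-\sigma$ is the largest number of pairs of consecutive occurrences of a letter that can be separated by $k-1$ cuts. This is an interval stabbing problem, whose optimum is concave in the number of cuts~\cite{BH}, so Lagrangian relaxation is a natural approach. It would be interesting to know whether deletions admit a near-linear algorithm for all $k$.

\begin{thebibliography}{99}

\bibitem{Barker}
L.~Barker, P.~Fleischmann, K.~Harwardt, F.~Manea, and D.~Nowotka.
Scattered factor-universality of words.
In {\em Proc. DLT 2020}, volume 12086 of {\em LNCS}, pages 14--28, 2020.

\bibitem{BH}
J.~Brank and T.~Ho\v{c}evar.
Concavity of cardinality-constrained interval stabbing and interval cover problems.
arXiv:2611.34089, 2026.

\bibitem{bakery}
Codeforces. Problem 833B, The Bakery, 2017.

\bibitem{CSR}
O.~Cohen Sidon and D.~Ron.
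Sample-based distance-approximation for subsequence-freeness.
arXiv:2305.01358, 2023.

\bibitem{CLRS}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
{\em Introduction to Algorithms}. MIT Press, third edition, 2009.

\bibitem{stacs}
J.~D. Day, P.~Fleischmann, M.~Kosche, T.~Ko\ss, F.~Manea, and S.~Siemer.
The edit distance to $k$-subsequence universality.
In {\em Proc. STACS 2021}, volume 187 of {\em LIPIcs}, pages 25:1--25:19, 2021.

\bibitem{source}
P.~Fleischmann, M.~Kosche, T.~Ko\ss, F.~Manea, and S.~Siemer.
The edit distance to $k$-subsequence universality.
arXiv:2007.09192, 2020.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
{\em J. Comput. Syst. Sci.}, 30(2):209--221, 1985.

\bibitem{Gaw}
P.~Gawrychowski.
Faster algorithm for computing the edit distance between SLP-compressed strings.
In {\em Proc. SPIRE 2012}, volume 7608 of {\em LNCS}, pages 229--236, 2012.

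\bibitem{GJS}
P.~Gupta, R.~Janardan, and M.~Smid.
Further results on generalized intersection searching problems: counting, reporting, and dynamization.
{\em J. Algorithms}, 19(2):282--317, 1995.

\bibitem{Hebrard}
J.-J. H\'ebrard.
An algorithm for distinguishing efficiently bit-strings by their subsequences.
{\em Theor. Comput. Sci.}, 82(1):35--49, 1991.

\bibitem{Hirschberg}
D.~S. Hirschberg.
A linear space algorithm for computing maximal common subsequences.
{\em Commun. ACM}, 18(6):341--343, 1975.

\bibitem{Itai}
A.~Itai.
Linear time restricted union/find. Manuscript, Technion, 2006.

\bibitem{KS}
P.~Karandikar and P.~Schnoebelen.
The height of piecewise-testable languages with applications in logical complexity.
In {\em Proc. CSL 2016}, volume 62 of {\em LIPIcs}, pages 37:1--37:22, 2016.

\bibitem{survey}
M.~Kosche, T.~Ko\ss, F.~Manea, and S.~Siemer.
Combinatorial algorithms for subsequence matching: a survey.
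arXiv:2208.14722, 2022.

\bibitem{RR}
D.~Ron and A.~Rosin.
Optimal distribution-free sample-based testing of subsequence-freeness with one-sided error.
{\em ACM Trans. Comput. Theory}, 14(1), 2022.

\bibitem{Simon}
I.~Simon.
Piecewise testable events.
In {\em Automata Theory and Formal Languages, 2nd GI Conference}, volume 33 of {\em LNCS}, pages 214--222, 1975.

\bibitem{Tiskin}
A.~Tiskin.
Semi-local string comparison: algorithmic techniques and applications.
arXiv:0707.3619.

\end{thebibliography}

\end{document}
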